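\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip,algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\bh}{\mathrm{BH}}
\newcommand{\hV}{\widehat V}
\newcommand{\hPhi}{\widehat\Phi}

\title{Deterministic selective inference under covariate shift\\ via step-down conformal selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

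\begin{document}
\maketitle

\begin{abstract}
Weighted conformalized selection (WCS), due to Jin and Cand\`es, picks promising units among $m$ candidates using $n$ calibration points from a shifted distribution. It controls the false discovery rate (FDR) in finite samples by pruning a preliminary selection. Is pruning necessary? Must it be random to preserve the power of the Benjamini--Hochberg (BH) procedure? How close to BH can a valid procedure be?

We give a deterministic step-down procedure that controls the FDR under the same assumptions as WCS, for arbitrary weights. In regular problems it misses only $O(1+m/n)$ of the BH selections in expectation. The previous guarantee was $o_P(m)$ and required randomization, and we show that the deterministic version of WCS can be empty with probability tending to one. For $m\ge n$, no valid procedure, randomized or not, improves on the order $m/n$. When the weights are bounded by $B$, a variant has the same guarantees and also contains, on every data set, the BH selection from p-values inflated by $8\sqrt{B/n}$. The order $n^{-1/2}$ is optimal as well.
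\end{abstract}

\section{Introduction}

A shortlist of drug candidates or patients is useful if most of its entries survive follow-up. It should also be reproducible: two analysts with the same data should obtain the same list. When calibration and test data are exchangeable, BH~\cite{BH} applied to conformal p-values meets both requirements~\cite{Bates,JCa}. Under covariate shift, BH can exceed its nominal level~\cite{Lim}. The standard remedy~\cite{JC} is known to match the power of BH on large test sets only when it uses an external random number. This paper shows that the random number is unnecessary, and determines how closely a valid procedure can follow BH.

\subsection{Selection under covariate shift}

Write $Z_i=(X_i,Y_i)$. We observe calibration data $Z_1,\dots,Z_n$, test covariates $X_{n+j}$ and thresholds $c_{n+j}$, $j=1,\dots,m$. Unit $j$ is \emph{null} if $Y_{n+j}\le c_{n+j}$. Given $q\in(0,1)$, we seek $\cR\subseteq\{1,\dots,m\}$ with
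\[
\fdr:=\EE[\fdp(\cR)]\le q,\qquad \fdp(\cR):=\frac{\#\{j\in\cR\colon j\text{ is null}\}}{1\vee|\cR|}.
\]
A fixed score $V(x,y)$, nondecreasing in $y$, encodes a prediction model. We work throughout under the hypotheses of the main theorem of Jin and Cand\`es~\cite[Section 3.2]{JC}.

\begin{assumption}\label{ass}
$Z_1,\dots,Z_n$ are i.i.d.\ from $P$ and $Z_{n+1},\dots,Z_{n+m}$ are i.i.d.\ from $Q$, where $dQ/dP(x,y)=w(x)>0$ is known. For each $j$, the variables $Z_1,\dots,Z_n$, $Z_{n+j}$ and $(X_{n+\ell},c_{n+\ell})$, $\ell\ne j$, are mutually independent.
\end{assumption}

Their theorem states that WCS has $\fdr\le q$ with homogeneous random, heterogeneous random, or deterministic pruning. For bounded weights and $m,n\to\infty$, they also show that homogeneous pruning differs from BH by $o_P(m)$ units. They leave the other two options open in this regime.

\subsection{Preview of theoretical contributions}

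\paragraph{FDR control without randomization.}
We replace the test weight in each p-value by the largest test weight, and stop at the \emph{first} crossing of the BH line after a starting rank. This controls the FDR under Assumption~\ref{ass} alone, and the starting rank can be learned from the data (Theorem~\ref{thm:fdr}).

\paragraph{A bounded number of lost selections.}
If the weights are bounded and the limiting distribution of the p-values crosses the BH line at a positive angle, the procedure loses $O(1+m/n)$ selections relative to BH (Theorem~\ref{thm:power}). For $m\asymp n$, this is a bounded number out of order $m$. In the same class of problems, deterministic and heterogeneous pruning can lose essentially everything (Proposition~\ref{prop:prune}).

\paragraph{Optimality.}
For bounded weights, a safeguarded version also contains BH with p-values inflated by $O(n^{-1/2})$, whatever the data (Theorem~\ref{thm:safe}). Neither the order $m/n$, for $m\geq n$, nor the order $n^{-1/2}$ can be improved, even with randomization (Theorem~\ref{thm:lower}).

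\subsection{Related work}

We take weighted exchangeability from~\cite{TBCR}. From~\cite{JC} we take the device of pooling one test unit with the calibration data, which is related to conditional calibration~\cite{FL}. Lee and Ren~\cite{LR} enlarge the e-BH selection from weighted conformal e-values by conditional calibration. We know of no bound on the distance between their selection and BH.

Lim~\cite{Lim} shows that BH with weighted conformal p-values can exceed its level, by order $n^{-1/2}$ for certain fixed distributions; see also~\cite{LZ}. For weight ratio $B$, he restores control by lowering the level by a relative amount of order $\sqrt{Bm/(nq)}$, which is small only if $m\ll n$. One can also inflate the p-values by a confidence band, as Bates et al.~\cite{Bates} do without weights. In regular problems an inflation of order $n^{-1/2}$ costs order $m/\sqrt n$ selections. Our safeguard uses such an inflation as a fallback, and its analysis starts from the calibration-conditional bound in~\cite{Lim}.

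Stepping down from an intermediate rank goes back to~\cite{TLD}, and Sarkar~\cite{Sarkar} proved FDR control for such rules under positive dependence. Weighted conformal p-values need not be positively dependent~\cite{JC}. Our Lemma~\ref{lem:first} supplies instead a dependency control inequality in the sense of~\cite{BR}. The check on the starting rank in Algorithm~\ref{alg:main} is in the spirit of propose--test--release~\cite{DL}.

\section{Weighted conformal p-values}

\subsection{Construction and notation}

Let $w_i=w(X_i)$, $V_i=V(X_i,Y_i)$ and $\hV_{n+j}=V(X_{n+j},c_{n+j})$. A null unit has $V_{n+j}\le\hV_{n+j}$. For an offset $\omega\ge0$, put
\[
A(t)=\sum_{i=1}^n w_i\ind\{V_i\le t\},\qquad W=\sum_{i=1}^n w_i,\qquad G_\omega(t)=\frac{A(t)+\omega}{W+\omega}.
\]
The function $G_\omega(t)$ is nondecreasing in $t$ and in $\omega$, and $G_\omega\le G_0+\omega/W$. The weighted conformal p-values are
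\[
p_j=G_{w_{n+j}}(\hV_{n+j}).
\]
In~\cite{JC} the inequality in $A$ is strict. The two conventions agree in the absence of ties, and ours allows arbitrary ties.

Let $\tau_k=qk/m$ and $\max\varnothing=0$. We write $\cR_\bh^\varepsilon$ for the output of BH at level $q$ applied to $\{p_j+\varepsilon\}$. This is the largest set $\cR$ with $p_j+\varepsilon\le\tau_{|\cR|}$ for all $j\in\cR$. Put $\cR_\bh=\cR_\bh^0$. With $\hV_{(1)}\le\dots\le\hV_{(m)}$ the sorted test scores, define
\[
\kappa_\theta(\omega)=\max\{k\colon G_\omega(\hV_{(k)})\le\theta\tau_k\},\qquad \theta\in[0,1].
\]

To discuss power, suppose the test triples $(X_{n+j},Y_{n+j},c_{n+j})$ are i.i.d.\ and independent of the calibration data. Let $F$ be the c.d.f.\ of $V(X,Y)$ under $Q$, let $\Phi$ be the c.d.f.\ of the limiting p-value $F(\hV_{n+1})$, and let $t^*=\sup\{t\in[0,1]\colon q\Phi(t)\ge t\}$.

\begin{definition}[Regular problem]\label{def:reg}
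Such a problem is \emph{regular} if $w$ is bounded, $0<t^*<q$, and there are $\beta<1$ and $r>0$ with $q\{\Phi(t)-\Phi(s)\}\le\beta(t-s)$ whenever $t^*-r\le s<t\le t^*+r$.
\end{definition}

The last condition holds if $\Phi$ is continuously differentiable near $t^*$ and not tangent to the BH line there.

\subsection{Pruning can remove almost all selections}

We recall WCS. Let $R_j$ be the number of BH rejections when $p_j$ is replaced by $0$ and each other $p_\ell$ by
\[
p^{(j)}_\ell=\frac{A(\hV_{n+\ell})+w_{n+j}\ind\{\hV_{n+j}<\hV_{n+\ell}\}}{W+w_{n+j}}.
\]
Let $\cR^{(1)}=\{j\colon p_j\le\tau_{R_j}\}$. WCS outputs $\{j\in\cR^{(1)}\colon\xi_jR_j\le r\}$, for the largest $r$ such that this set has at least $r$ elements. The $\xi_j$ are copies of a single uniform variable for $\cR_{\rm homo}$, independent uniform variables for $\cR_{\rm hete}$, and equal to one for $\cR_{\rm dtm}$. The next result, proved in Appendix~\ref{app:prune}, settles the two cases left open in~\cite{JC}.

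\begin{prop}\label{prop:prune}
For every $q\in(0,1)$ and $\delta>0$ there is a regular problem in which $|\cR_\bh|/m\to1/2$ in probability as $m,n\to\infty$, while
\begin{enumerate}[(i)]
\item $\PP(\cR_{\rm dtm}=\varnothing)\to1$ if $m\ge n^{1+\delta}$;
\item $|\cR_{\rm hete}|/m\to0$ in probability if $m\ge n^{2+\delta}$.
\end{enumerate}
\end{prop}

\subsection{Weighted conformal p-values are valid at a first crossing}

Fix $j$. Let $u_1\le\dots\le u_{m-1}$ be the sorted scores $\hV_{n+\ell}$, $\ell\ne j$, and put $u_m=+\infty$. Let $\cF_j$ be generated by the unordered pool $[Z_1,\dots,Z_n,Z_{n+j}]$ and by $\{(X_{n+\ell},c_{n+\ell})\}_{\ell\ne j}$. Our procedures rest on the following lemma, proved in Appendix~\ref{app:first}.

\begin{lemma}\label{lem:first}
Let $\omega\ge0$ and $k_0\in\{1,\dots,m\}$ be $\cF_j$-measurable. Put $G=G_{\omega\vee w_{n+j}}$ and
\begin{equation}\label{eq:L}
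L=\min\{k\ge k_0\colon G(u_k)>\tau_k\}.
\end{equation}
Under Assumption~\ref{ass},
\[
\EE\bigg[\frac{\ind\{G(V_{n+j})\le\tau_L\}}{L}\,\bigg|\,\cF_j\bigg]\le\frac qm .
\]
\end{lemma}

If $\omega=0$ and $k_0$ is the oracle version of $R_j$, computed with $V_{n+j}$ in place of $\hV_{n+j}$, then (without ties) $L=k_0$. This case is the key inequality behind the theorem of~\cite{JC}. In general $L$ is \emph{not} $\cF_j$-measurable, and this freedom is what lets us avoid pruning.

\section{Finite-sample FDR control}

\subsection{Step-down conformalized selection}

Let $w_{\max}$ and $w_{\min}$ be the largest and smallest test weights. Say that rank $k$ \emph{passes} if $G_{w_{\max}}(\hV_{(k)})\le\tau_k$. The \emph{scan} from $k_0$ returns
\[
K(k_0)=\max\{k\ge k_0\colon\text{all of the ranks }k_0,\dots,k\text{ pass}\},
\]
and selects the $K(k_0)$ units with the smallest scores. Tied scores are never separated, because a rank tied with the passing rank before it also passes.

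Starting from $k_0=1$ is often too cautious, since conformal p-values may all exceed $q/m$. Algorithm~\ref{alg:main} therefore starts from a step-up count at the lower level $\theta q$.

\begin{algorithm}[h]
\caption{Step-down conformalized selection}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Data, weight $w$, score $V$, level $q$, and $\theta\in[0,1]$ (default $\theta=1-(m\wedge n)^{-1/4}$).
\STATE Compute $k_-=1\vee\kappa_\theta(w_{\max})$ and $k_+=\kappa_\theta(w_{\min})$.
\STATE Compute $K=K(k_-)$. If $K<k_+$, reset $K=0$.
\ENSURE The set $\cR$ of the $K$ units with the smallest scores.
\end{algorithmic}
\end{algorithm}

The algorithm runs in time $O((m+n)\log(m+n))$, ignores the order in which the data are listed, and needs $w$ only up to a constant factor. With constant weights and $\theta=1$, it is BH.

\subsection{Theoretical guarantee}

\begin{theorem}\label{thm:fdr}
Under Assumption~\ref{ass}, the scan from any fixed $k_0$ has $\fdr\le q$. So does Algorithm~\ref{alg:main}, for every $\theta\in[0,1]$.
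\end{theorem}

The proof is in Appendix~\ref{app:fdr}. It has three ingredients.
\begin{itemize}
\item \emph{Leave-one-out:} if $j$ is selected, its modified p-value is at most $\tau_L$ and at least $L$ units are selected.
\item \emph{Comparison within the pool:} among the pooled points that could be selected as the test point, take the one with the largest score. Exchanging it for a point with a smaller score can only help the ranks between the two scores to pass. This gives Lemma~\ref{lem:first}.
\item \emph{Stability of the start:} whenever Algorithm~\ref{alg:main} selects a null unit $j$, it agrees with a scan whose start is $\cF_j$-measurable.
\end{itemize}

The next theorem is proved in Appendix~\ref{app:power}.

\begin{theorem}\label{thm:power}
Algorithm~\ref{alg:main} always has $\cR\subseteq\cR_\bh$. For every regular problem there is a constant $C$ such that, with the default $\theta$,
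\begin{equation}\label{eq:rate}
\EE|\cR\,\triangle\,\cR_\bh|\le C(1+m/n)\qquad\text{for all }m,n\ge1.
\end{equation}
\end{theorem}

In particular, the expected number of true discoveries is within $C(1+m/n)$ of that of BH.

\begin{remark}
The proof of Theorem~\ref{thm:fdr} bounds the contribution of unit $j$ by $q/m$ without using the law of the other test units. In outlier detection with a fixed set $\cH_0$ of inliers drawn from $Q$, it therefore gives $\fdr\le q|\cH_0|/m$. The proof is also unchanged if all units with weight above a fixed cap receive the score $+\infty$ and are left out of $w_{\max}$ and $w_{\min}$. This limits the offset when the weights have heavy tails.
\end{remark}

\subsection{A power guarantee on every data set}

Algorithm~\ref{alg:main} may select nothing when the p-values run along the BH line. If a bound $w\le B$ is known, this can be prevented. Put
\[
\sigma=\sqrt{B/n},\qquad J=\lceil3\log(2n^3/q)\rceil,\qquad\eta=3J\sigma,\qquad\tau_k'=(1-1/n)\tau_k,
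\]
and $M(x)=\max\{k\colon G_0(\hV_{(k)})+x\le\tau'_k\}$.

\begin{algorithm}[h]
\caption{Safeguarded step-down conformalized selection}\label{alg:safe}
\begin{algorithmic}[1]
\REQUIRE Data, weight $w\le B$, score $V$, level $q$.
\STATE \emph{Fallback:} set $K=M(7\sigma)$.
\STATE \emph{Check} whether $M(4\eta)\ge1$ and $M(-2\eta)\le(1+1/J)M(4\eta)$.
\STATE If so, scan from $M(4\eta)$, with rank $k$ passing if $G_B(\hV_{(k)})\le\tau'_k$. Replace $K$ by the result if it is larger.
\ENSURE The set $\cR$ of the $K$ units with the smallest scores.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:safe}
Under Assumption~\ref{ass} with $w\le B$, Algorithm~\ref{alg:safe} has the following properties.
\begin{enumerate}[(i)]
\item $\fdr\le q$ for all $m$ and $n$.
\item $\cR\supseteq\cR_\bh^{8\sigma}$ on every data set.
\item The bound~\eqref{eq:rate} holds in every regular problem.
\end{enumerate}
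\end{theorem}

Parts (i) and (ii) are proved in Appendix~\ref{app:safe}, and part (iii) in Appendix~\ref{app:power}.

\section{Lower bounds}

Both orders in Theorem~\ref{thm:safe} are optimal. The proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For every $q\in(0,1)$ there are a weight function with two values and constants $c,n_0>0$ such that the following hold for all procedures, randomized or not.
\begin{enumerate}[(i)]
\item There is a fixed regular problem in which, for all $m\ge n\ge n_0$, BH has FDR at least $q+1/n$, and every procedure with $\fdr\le q$ has $\EE|\cR\,\triangle\,\cR_\bh|\ge m/(3n)$.
\item For $n\ge n_0$ and $m=n^2$, there is a problem obeying Assumption~\ref{ass} in which every procedure with $\cR\supseteq\cR_\bh^{c/\sqrt n}$ has $\fdr>q$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not claim that the $O(1)$ bound in~\eqref{eq:rate} is optimal when $m=o(n)$, nor that our selections contain those of WCS on every data set. As in~\cite{JC}, the power results assume bounded weights. The constants in Algorithm~\ref{alg:safe} are not optimized, and its check succeeds only for very large $n$. Algorithm~\ref{alg:main} is the one intended for use.
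\end{remark}

\appendix

\section{Proofs for finite-sample FDR control}

For fixed $j$, define the pooled quantities
\[
\bar A(t)=A(t)+w_{n+j}\ind\{V_{n+j}\le t\},\qquad\bar W=W+w_{n+j},\qquad\bar F=\bar A/\bar W .
\]
They are $\cF_j$-measurable. With $u_0=-\infty$, we often use that
\begin{equation}\label{eq:inter}
u_{k-1}\le\hV_{(k)},\quad\text{with equality if $j$ is among the first $k-1$ ranks.}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:first}}\label{app:first}

Condition on $\cF_j$. Label the pooled points $0,\dots,n$, with scores $v_i$ and weights $\bar w_i$. By weighted exchangeability~\cite{TBCR} and Assumption~\ref{ass}, point $i$ is the test point with probability $\bar w_i/\bar W$. Let $G^i$ and $L_i$ be the values of $G$ and $L$ in that case. Note that $L_i\le m$, because $G^i(u_m)=1$. We have
\[
G^i(t)=\frac{\bar A(t)-\bar w_i\ind\{v_i\le t\}+\omega\vee\bar w_i}{\bar W-\bar w_i+\omega\vee\bar w_i}.
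\]
Put $H(t)=(\bar A(t)+\omega)/(\bar W+\omega)$. The ratio $(\bar A(t)+d)/(\bar W+d)$ is nondecreasing in $d\ge0$. For $t\ge v_i$, $G^i(t)$ is this ratio at $d=(\omega-\bar w_i)^+\le\omega$. For $t<v_i$, it is at least this ratio at $d=\omega\vee\bar w_i$. Hence
\begin{equation}\label{eq:sep}
\bar F(t)\le G^i(t)\le H(t)\quad(t\ge v_i),\qquad\qquad G^i(t)\ge H(t)\quad(t<v_i).
\end{equation}

Let $I=\{i\colon G^i(v_i)\le\tau_{L_i}\}$. The expectation to be bounded is $\sum_{i\in I}\bar w_i/(\bar WL_i)$, so assume $I\neq\varnothing$. Choose $i^*\in I$ with the largest score. Let $k$ be the least integer $\ge k_0$ with $G^{i^*}(v_{i^*})\le\tau_k$. Then $k\le L_{i^*}$, and~\eqref{eq:sep} gives
\[
\sum_{i\in I}\bar w_i/\bar W\le\bar F(v_{i^*})\le\tau_k .
\]
It remains to show $L_i\ge k$ for all $i\in I$, since the expectation is then at most $\tau_k/k=q/m$.

Suppose $r:=L_i<k$ for some $i\in I$. Then $G^i(u_r)>\tau_r\ge G^i(v_i)$, so $u_r>v_i$. Since $k_0\le r<k\le L_{i^*}$, we also have $G^{i^*}(u_r)\le\tau_r<G^{i^*}(v_{i^*})$, so $u_r<v_{i^*}$. Now~\eqref{eq:sep} yields the contradiction
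\[
\tau_r<G^i(u_r)\le H(u_r)\le G^{i^*}(u_r)\le\tau_r.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:fdr}}\label{app:fdr}

Fix $j$. Take $\omega=\max_{\ell\ne j}w_{n+\ell}$, or $\omega=0$ if $m=1$. Then the function $G$ of Lemma~\ref{lem:first} is $G_{w_{\max}}$.

\paragraph{Fixed start.} We claim that, with $L$ as in~\eqref{eq:L},
\begin{equation}\label{eq:loo}
\text{if the scan from $k_0$ selects $j$, then }K(k_0)\ge L\text{ and }G(\hV_{n+j})\le\tau_L.
\end{equation}
Write $K=K(k_0)$. Either $K=m$, or $u_K=\hV_{(K+1)}$ and rank $K+1$ fails. In both cases $G(u_K)>\tau_K$, so $L\le K$. Thus rank $L$ passes, and $G(\hV_{(L)})\le\tau_L<G(u_L)$. Fewer than $L$ of the other units therefore have score at most $\hV_{(L)}$. This forces $\hV_{n+j}\le\hV_{(L)}$ and proves~\eqref{eq:loo}.

Null units have $V_{n+j}\le\hV_{n+j}$, so
\begin{equation}\label{eq:term}
\frac{\ind\{j\in\cR,\ j\text{ null}\}}{1\vee|\cR|}\le\frac{\ind\{G(V_{n+j})\le\tau_L\}}{L}.
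\end{equation}
Apply Lemma~\ref{lem:first} and sum over $j$.

\paragraph{Algorithm~\ref{alg:main}.} Let $k^\circ=\max\{k\colon\bar F(u_{k-1})\le\theta\tau_k\}\ge1$, which is $\cF_j$-measurable. Since $\bar F\le G_{w_{\max}}$, \eqref{eq:inter} gives $k_-\le k^\circ$.

Suppose $j$ is null and selected, so that $K=K(k_-)\ge k_+$. If $k^\circ>K$, then $u_{k^\circ-1}=\hV_{(k^\circ)}\ge V_{n+j}$, and
\[
G_{w_{\min}}(\hV_{(k^\circ)})\le G_{w_{n+j}}(\hV_{(k^\circ)})=\bar F(u_{k^\circ-1})\le\theta\tau_{k^\circ}.
\]
This gives $k_+\ge k^\circ>K$, a contradiction. Hence $k_-\le k^\circ\le K$, and so $K=K(k^\circ)$. Thus~\eqref{eq:term} holds with $k_0=k^\circ$, and Lemma~\ref{lem:first} applies again.\qed

\subsection{Reduction to uniform scores}\label{app:unif}

For the analysis only, attach an independent uniform variable $U_i$ to each point. Replace $V_i$ by $V_i'=F(V_i-)+U_i\{F(V_i)-F(V_i-)\}$, and $\hV_{n+j}$ by $F(\hV_{n+j})$. The new score is uniform under $Q$. It has no atoms under $P$, since $w>0$. Almost surely it avoids the countably many levels at which $F$ is flat, and then $V_i\le v$ if and only if $V_i'\le F(v)$, for all $v$.

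All p-values and selections are therefore unchanged. Null units still have $V_{n+j}\le\hV_{n+j}$, and Lemma~\ref{lem:first} applies to the augmented points. In Appendices~\ref{app:safe} and~\ref{app:power} we accordingly assume that scores lie in $[0,1]$ and $\EE A(t)=nt$, and we put $u_0=0$. We write $A(I)$ for the calibration weight with scores in an interval $I$.

\subsection{Proof of Theorem~\ref{thm:safe}(i) and (ii)}\label{app:safe}

For (ii), let $k=|\cR_\bh^{8\sigma}|$. Since $B\ge1$, we have $\tau_k-\tau_k'\le1/n\le\sigma$. Each of these $k$ units thus has $G_0(\hV_{n+j})+7\sigma\le\tau'_k$, and so lies among the first $M(7\sigma)$ ranks.

For (i), assume $7\sigma<1$, as nothing is selected otherwise. We first treat the fallback.

\begin{lemma}\label{lem:band}
The variable $S=\sup_{t\in[0,1]}t/(G_0(t)+7\sigma)$ has $\EE S\le1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the least $x\in[0,1]$ such that $A(t)/n+\sigma\ge(1-x)t$ for all $t$. Fix $x\in(0,1)$ and put $\lambda=2x/B$, so that $1-e^{-\lambda w}\ge\lambda(1-x)w$.

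If the sample size were Poisson with mean $n$, then $A$ would have independent increments, and $\exp\{\lambda(n(1-x)t-A(t))\}$ would be a supermartingale in $t$. Ville's inequality would bound $\PP(\chi>x)$ by $e^{-\lambda n\sigma}=e^{-2x/\sigma}$. Removing points only increases $\chi$, and the Poisson size is at most $n$ with probability at least $1/2$. For our sample, therefore, $\PP(\chi>x)\le2e^{-2x/\sigma}$ and $\EE\chi\le\sigma$.

Let $\zeta=(W/n-1)^+$. Since $W/n$ has mean one and variance at most $\sigma^2$, we have $\EE\zeta\le\sigma/2$. For $t\in[0,1]$,
\[
(1+\zeta)(G_0(t)+7\sigma)\ge A(t)/n+7\sigma\ge(1-\chi+6\sigma)t .
\]
If $\chi\le1/2$, this gives $S\le1+2(\zeta+\chi)-6\sigma/(1+6\sigma)$, and the right side is always positive. In any case $S\le1/(7\sigma)$. As $\sigma<1/7$, we have $e^{-1/\sigma}\le\sigma^2/20$, and so
\[
\EE S\le1+3\sigma-\frac{42}{13}\sigma+\frac{2e^{-1/\sigma}}{7\sigma}\le1.\qedhere
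\]
\end{proof}

\paragraph{The fallback bound.} Let $q'=(1-1/n)q$. Fix $j$ and write $T_j$ for the left side of~\eqref{eq:term}. Let $k_1=\max\{k\colon G_0(u_{k-1})+7\sigma\le\tau'_k\}$. If $j$ is among the first $M(7\sigma)$ ranks, then~\eqref{eq:inter} gives $M(7\sigma)=k_1$, and so
\begin{equation}\label{eq:Fj}
T_j\le T_j^{\rm fb}:=\ind\{G_0(V_{n+j})+7\sigma\le\tau'_{k_1}\}/(1\vee k_1).
\end{equation}
Let $\EE'$ denote expectation given the calibration data and $u=(u_k)$. Under it, $V_{n+j}$ is uniform, so $\EE'T_j^{\rm fb}\le Sq'/m$. By Lemma~\ref{lem:band}, $\EE[T_j^{\rm fb}\mid u]\le q'/m$.

If $4\eta>1$, the check always fails and we are done. So assume $J\sigma\le1/12$. Since $J\ge3$, this implies $\sigma\le1/36$, hence $n\ge1296$ and $J\ge14$.

\paragraph{A good event.} Let $\cE_0$ be the event that $\big|A(I)/n-|I|\big|\le\sigma$ for all intervals $I\subseteq[0,1]$ of length at most $1/J$. Since $2/n\le0.1\sigma$, it holds if the deviation is at most $0.9\sigma$ on all intervals of length at most $1/J+2/n$ with endpoints in $n^{-1}\mathbb Z$. The summands of $A(I)$ lie in $[0,B]$ and have variance at most $B|I|$. Bernstein's inequality and a union bound give
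\[
\PP(\cE_0^c)\le2n^2\exp\Big(-\frac{0.81}{2/J+0.8\sigma}\Big)\le2n^2e^{-J/3}\le q/n.
\]
Let $\Delta(t)=G_0(t)-t$ on $[0,1]$, and $\Delta(t)=0$ for $t>1$. On $\cE_0$ we have $|W/n-1|\le J\sigma\le1/12$, and hence
\begin{equation}\label{eq:good}
|\Delta(t)-\Delta(s)|\le3\sigma\ \text{ if }|t-s|\le1/J,\qquad|\Delta|\le\eta,\qquad G_B\le G_0+\sigma/2 .
\end{equation}
Steps 1--3 below take place on $\cE_0$. Define
\[
k^\circ=\max\{k\colon u_{k-1}+3\eta\le\tau'_k\},\qquad k^\bullet=\max\{k\colon u_{k-1}-\eta\le\tau'_k\}.
\]
Call $u$ \emph{narrow} if $k^\circ\ge1$ and $k^\bullet\le(1+1/J)k^\circ$. For narrow $u$, put
\[
L=\min\{k\ge k^\circ\colon G_B(u_k)>\tau'_k\},\qquad T_j^{\rm sc}=\ind\{G_B(V_{n+j})\le\tau'_L\}/L .
\]
Lemma~\ref{lem:first}, at level $q'$ with $\omega=B$, gives $\EE[T_j^{\rm sc}\mid u]\le q'/m$.

\paragraph{Step 1: selection by the scan.} Suppose $j$ is selected but is not among the first $M(7\sigma)$ ranks. Then the check succeeded, and $K$ is the result of the scan. In particular $M(7\sigma)<K\le M(-2\eta)$.

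By~\eqref{eq:inter} and~\eqref{eq:good}, $M(4\eta)\le k^\circ$. For $k>K$ we have $u_{k-1}=\hV_{(k)}$, so $k^\bullet\le M(-2\eta)$. The check then shows that $u$ is narrow. Also $k^\circ\le K$, since otherwise $k^\circ\le M(2\eta)\le M(7\sigma)<K$. So the scan from $k^\circ$ also returns $K$, and the argument for~\eqref{eq:loo} gives
\begin{equation}\label{eq:sc}
K\ge L\qquad\text{and}\qquad G_B(\hV_{n+j})\le\tau'_L.
\end{equation}

\paragraph{Step 2: one bound for all values of $\hV_{n+j}$.} Hold the calibration data and $u$ fixed. The output depends on unit $j$ only through $v=\hV_{n+j}$. If no value of $v$ leads to the situation of Step 1, then $T_j\le T_j^{\rm fb}$ whatever $v$ is.

Otherwise let $v'$ be such a value. We claim that~\eqref{eq:sc} holds at every $v$ for which $j$ is selected. If $v\ge v'$, then $j$ is still outside the first $M(7\sigma)$ ranks, and Step 1 applies. Now lower $v'$ to $v<v'$. No sorted score increases, and those beyond rank $K$ do not change. Thus $M(-2\eta)$ is unchanged, $M(4\eta)$ does not decrease, and the check still succeeds. The new starting rank passes by~\eqref{eq:good}, and all ranks that passed before still pass. So $K$ does not decrease, and~\eqref{eq:sc} persists.

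In this second case, therefore, $u$ is narrow and $T_j\le T_j^{\rm sc}$ whatever $v$ is. Which case occurs is determined by the calibration data and $u$.

\paragraph{Step 3: comparing the bounds.} Let $u$ be narrow. By~\eqref{eq:good}, $k^\circ\le k_1\le k^\bullet$. Also $k^\circ\le L\le k^\bullet$, because $L>k^\circ$ implies $G_B(u_{L-1})\le\tau'_{L-1}$. Thus $\rho=L/k_1$ satisfies $|\rho-1|\le1/J$. If $t\in[0,1]$ has $G_0(t)+7\sigma\le\tau'_{k_1}$, then
\[
\rho t+\Delta(\rho t)\le\rho G_0(t)+(1-\rho)\Delta(t)+3\sigma\le\tau'_L-7\rho\sigma+6\sigma\le\tau'_L-\sigma/2 .
\]
Hence $\rho t\le1$ and $G_B(\rho t)\le\tau'_L$. So the set $\{G_B\le\tau'_L\}$ is at least $\rho$ times as long as $\{G_0+7\sigma\le\tau'_{k_1}\}$. That is, $\EE'T_j^{\rm fb}\le\EE'T_j^{\rm sc}$.

\paragraph{Conclusion.} On $\cE_0$, we have shown that $\EE'T_j\le\EE'T_j^{\rm sc}$ if $u$ is narrow, and $\EE'T_j\le\EE'T_j^{\rm fb}$ otherwise. In both cases $\EE[T_j\ind_{\cE_0}\mid u]\le q'/m$. Therefore $\fdr\le q'+\PP(\cE_0^c)\le q$.\qed

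\section{Proofs of Theorems~\ref{thm:power} and~\ref{thm:safe}(iii)}\label{app:power}

Each unit selected by Algorithm~\ref{alg:main} has $p_j\le G_{w_{\max}}(\hV_{n+j})\le\tau_{|\cR|}$, so $\cR\subseteq\cR_\bh$.

Now fix a regular problem with $w\le B$, and use Appendix~\ref{app:unif}. Let $N=m\wedge n$. We must bound the expected loss by $Cm/N$, so we may assume that $N$ is large. Constants $c,C>0$ depend only on the problem and $B$, and $o(1)$ terms are deterministic as $N\to\infty$. By continuity, $q\Phi(t^*)=t^*$. Shrink $r$ so that $\mathcal T=[t^*-r,t^*+r]\subset(0,1)$, $\Phi$ has no atom in $\mathcal T$, and $0<\Phi<1$ on $\mathcal T$.

Let $\hPhi$ be the empirical c.d.f.\ of the test scores. We also write $\Phi(I)$ and $\hPhi(I)$ for the masses of an interval $I$. Put
\[
\Lambda=\sqrt N\Big(\sup_{t\in[0,1]}|A(t)/n-t|+\sup_t|\hPhi(t)-\Phi(t)|\Big).
\]
These empirical processes are indexed by uniformly bounded VC classes, so
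\begin{equation}\label{eq:dkw}
\PP(\Lambda>y)\le Ce^{-cy^2}\qquad(y>0)
\end{equation}
by~\cite[Theorem 2.14.9]{VW}. Note that $|G_0(t)-t|\le2\Lambda/\sqrt N$. Let $\cE=\{\Lambda\le N^{1/6}\}$. Its complement contributes at most $Cme^{-cN^{1/3}}\le Cm/N$ to the loss.

\subsection{Locating the step-up counts}\label{app:loc}

For $\theta\le1$ near $1$ and $x$ near $0$, consider $\tau\mapsto q\Phi(\theta\tau-x)-\tau$. On $[t^*-r/2,t^*+r/2]$ it is continuous and decreases at rate at least $1-\beta$. So it has a unique root there, $t(\theta,x)=t^*+O(1-\theta+|x|)$. To the right of this interval it is at most $-c$, by the definition of $t^*$ and the upper semicontinuity of $\Phi$.

Let $e=CN^{-1/3}$ and $0\le\omega\le B$. On $\cE$, the inequality $G_\omega(\hV_{(k)})+x\le\theta\tau_k$ holds if $q\Phi(\theta\tau_k-x-e)-e\ge\tau_k$, and fails if $q\Phi(\theta\tau_k-x+e)+e<\tau_k$. Hence the largest $k$ for which it holds satisfies
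\begin{equation}\label{eq:loc}
\tau_k=t(\theta,x)+O(N^{-1/3})\qquad\text{on }\cE.
\end{equation}
In particular, $k^*:=\kappa_1(0)\ge|\cR_\bh|$ has $\tau_{k^*}=t^*+o(1)$ on $\cE$.

\subsection{The gap between the first and last crossings}

\begin{lemma}\label{lem:gap}
Fix $C_0\ge1$. Let $K$ be a random integer such that, on $\cE\cap\{K<k^*\}$, we have $\tau_K\ge t^*-o(1)$ and $G_0(\hV_{(K+1)})+C_0/N>\tau_{K+1}$. Then $\EE[(k^*-K)^+\ind_\cE]\le Cm/N$.
\end{lemma}

\begin{proof}
Work on $\cE'=\cE\cap\{K<k^*\}$. Put $s=\hV_{(K+1)}$, $t=\hV_{(k^*)}$ and $\Psi=q\hPhi-G_0$. Then $t^*-o(1)\le s\le t\le t^*+o(1)$. Almost surely there are no ties in $\mathcal T$, so
\begin{equation}\label{eq:st}
\Psi(s)\le C_0/N,\qquad\Psi(t)\ge0,\qquad k^*-K=m\hPhi([s,t]).
\end{equation}
Let $\ell=\max\{t-s,\,q\hPhi([s,t])\}$, which is $o(1)$, and let $\gamma=(1-\beta)/10$. We show that
\begin{equation}\label{eq:tail}
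\PP(\cE',\ x\le\ell<2x)\le Cye^{-cy}\qquad\text{for }y:=Nx\ge C_0/\gamma\text{ and }x\le r/10.
\end{equation}
Summing over dyadic $x$ then gives $\EE[\ell\ind_{\cE'}]\le C/N$, which proves the lemma.

On the event in~\eqref{eq:tail}, choose $z\in x\mathbb Z$ with $z\le s<z+x$. Then $[s,t]\subset I_z:=[z,z+3x]\subset\mathcal T$. Three things must happen.

\emph{(a) The point $z$ is near $t^*$.} By~\eqref{eq:dkw} we may assume $\Lambda\le y$. Then~\eqref{eq:st} and regularity give $t^*-Cy/\sqrt N\le s\le t\le t^*+Cy/\sqrt N$. So $z$ belongs to a deterministic set of at most $C\sqrt N$ points.

\emph{(b) The data in $I_z$ are atypical.} Let $\mathcal D_z$ be the event that some interval $I\subseteq I_z$ has
\[
\big|A(I)/n-|I|\big|+|\hPhi(I)-\Phi(I)|>\gamma x.
\]
By monotonicity, it suffices to examine a bounded number of intervals, with endpoints on a grid of mesh $cx$. Bernstein's inequality then gives $\PP(\mathcal D_z)\le Ce^{-cy}$.

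Suppose $\mathcal D_z$ does not occur. Then $q\hPhi([s,t])\le\beta(t-s)+\gamma x$. By~\eqref{eq:st}, $A((s,t])/W\le q\hPhi([s,t])+\gamma x$. Since $W/n\le1+\gamma$ and $t-s<2x$,
\[
t-s\le(1+\gamma)\{\beta(t-s)+2\gamma x\}+\gamma x\le\beta(t-s)+7\gamma x .
\]
Thus $t-s\le0.7x$ and $\ell\le0.8x$, a contradiction. So $\mathcal D_z$ occurs.

\emph{(c) The value $\Psi(z)$ is small.} Comparing $\Psi(z)$ with $\Psi(s)$ and $\Psi(t)$ gives
\[
|\Psi(z)|\le b_z:=C_0/N+2A(I_z)/n+\hPhi(I_z),\qquad\text{where }\EE b_z^2\le Cx^2.
\]

Let $\mathcal G$ record which points of the two samples have scores in $\mathcal T$, together with their data. Both $\mathcal D_z$ and $b_z$ are $\mathcal G$-measurable. Given $\mathcal G$, the remaining points are independent, and identically distributed within each sample. On $\cE$ they number at least $cn$ and $cm$. We claim that for fixed $z$,
\begin{equation}\label{eq:anti}
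\PP(|\Psi(z)|\le b_z,\ \cE\mid\mathcal G)\le C\sqrt N\,b_z .
\end{equation}
By the Berry--Esseen theorem, a sum of at least $cN$ i.i.d.\ bounded variables with variance bounded below falls in a given interval of length $d$ with probability at most $C(d+1)/\sqrt N$. We apply this with $d=CNb_z$, noting that $Nb_z\geq 1$.

If $m\le n$, condition also on the calibration data. Then $m\hPhi(z)$ is a constant plus a binomial variable with a fixed success probability in $(0,1)$, and~\eqref{eq:anti} follows.

If $m>n$, condition also on the test data and put $\tau=q\hPhi(z)$. The event implies $|A(z)-\tau W|\le2nb_z$. Here $A(z)-\tau W$ is a constant plus the sum of $w_i(\ind\{V_i<t^*-r\}-\tau)$ over the remaining points. The conditional means of a summand to the left and right of $\mathcal T$ are $(1-\tau)a_1$ and $-\tau a_2$, for fixed $a_1,a_2>0$. Its variance is therefore bounded below uniformly in $\tau\in[0,1]$, and~\eqref{eq:anti} follows.

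A union bound over the points in (a), followed by the Cauchy--Schwarz inequality, bounds the probability in~\eqref{eq:tail} by
\[
Ce^{-cy^2}+CN\max_z\EE[b_z\ind_{\mathcal D_z}]\le Ce^{-cy^2}+CNxe^{-cy}.\qedhere
\]
\end{proof}

\subsection{Application to the two algorithms}

\paragraph{Algorithm~\ref{alg:main}.} On $\cE$, \eqref{eq:loc} gives $\tau_{k_\pm}=t^*+o(1)$ and $\tau_{k_+}-\tau_{k_-}=O(N^{-1/3})=o(1-\theta)$. So for $k_-\le k\le k_+$,
\[
G_{w_{\max}}(\hV_{(k)})\le\theta\tau_{k_+}+B/W\le\tau_{k_-}\le\tau_k .
\]
Thus $K\ge k_+$, and $K$ is not reset. If $K<m$, then rank $K+1$ fails. Since $B/W\le2B/N$, Lemma~\ref{lem:gap} applies with $C_0=2B$. This proves Theorem~\ref{thm:power}.

\paragraph{Algorithm~\ref{alg:safe}.} On $\cE$ we have $p_j\le G_B(\hV_{n+j})\le G_0(\hV_{n+j})+7\sigma$, so $\cR\subseteq\cR_\bh$. If $m\le\sqrt n$, then $7\sigma+1/n\le C/N$, and Lemma~\ref{lem:gap} applies to $M(7\sigma)\le|\cR|$. If $m>\sqrt n$, then $\eta+N^{-1/3}=o(1/J)$, so the check succeeds on $\cE$ by~\eqref{eq:loc}. The starting rank passes, and its $\tau$-value is $t^*+o(1)$. Lemma~\ref{lem:gap} then applies to the result of the scan, with $C_0=2B+1$. This proves Theorem~\ref{thm:safe}(iii).\qed

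\section{Proofs of the negative results}

In both constructions, $Y\in\{0,1\}$ and $c_{n+j}=0$. The weight takes values $a<b$, on \emph{light} and \emph{heavy} units respectively. We specify $Q$ and $b/a$, and scale $w$ so that $dP=dQ/w$ is a probability measure.

\subsection{Proof of Proposition~\ref{prop:prune}}\label{app:prune}

Fix $\pi\in(q,1)$ and an integer $g>3/\delta$. Put $t_0=(1-q/\pi)/2$ and $b/a=(g+1)/(1-q)$. The covariate consists of a position $T$, uniform on $[0,1]$ under $Q$, and a type. Units with $T\le t_0$ are light. The others are light with $Q$-probability $\pi$, independently of $T$. Let $Y=0$ exactly for light units with $T>t_0$, and let $V=T+2Y$.

Then $\Phi(s)=\min\{1,t_0+s/\pi\}$, so the problem is regular with $t^*=q/2$. Write $k_a=\kappa_1(a)$ and $k_b=\kappa_1(b)$, so that $k_b\le|\cR_\bh|\le k_a$. By~\eqref{eq:loc}, both $k_a/m$ and $k_b/m$ tend to $1/2$ in probability.

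We first describe WCS. Unit $j$ is in $\cR^{(1)}$ exactly when BH applied to $p_j$ and $\{p_\ell^{(j)}\}_{\ell\ne j}$ rejects it, and BH then makes $R_j$ rejections. These p-values are nondecreasing in the score, and equal $G_{w_{n+j}}(\hV_{(k)})$ from the rank of $j$ onward. So $j\in\cR^{(1)}$ if and only if its rank is at most $\kappa_1(w_{n+j})$, and then $R_j=\kappa_1(w_{n+j})$. Let $\ell_a$ and $\ell_b$ count the light units among the first $k_a$ and $k_b$ ranks. If $k_a>k_b$, then
\begin{equation}\label{eq:mu}
\mu:=\sum_{j\in\cR^{(1)}}\frac1{R_j}=\frac{\ell_a}{k_a}+1-\frac{\ell_b}{k_b}=1-\frac{k_a-k_b}{k_a}\Big(\frac{\ell_b}{k_b}-\frac{\ell_a-\ell_b}{k_a-k_b}\Big).
\end{equation}

Let $x=n^{-1-\delta/3}$ and $m\ge n^{1+\delta}$. Two events hold with probability tending to one.
\begin{itemize}
\item No subinterval of $[0,1]$ of length $x$ contains $g+1$ calibration scores. The failure probability is $O(n^{g+1}x^g)=o(1)$.
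\item Every interval $I\subseteq(t_0,1]$ of length at least $x/2$ contains $(1+o(1))m|I|$ test scores, a fraction $\pi+o(1)$ of them light. This follows from Bernstein's inequality on a grid of mesh $1/m$, since $mx$ exceeds a positive power of $m$.
\end{itemize}
Put $t_b=\hV_{(k_b)}$. From $G_b(t_b)\le\tau_{k_b}\le q$ we get $A(t_b)\le\tau_{k_b}W-(1-q)b$. All calibration scores in $[0,1]$ have weight $a$, so $A(t_b+x)+a\le\tau_{k_b}W$. Hence the first $k_a$ ranks include all scores up to $t_b+x$, and $k_a-k_b\ge mx/2$. The bracket in~\eqref{eq:mu} tends in probability to $2(1-\pi)t_0>0$. So $\mu\le1-cx$ with probability tending to one.

On this event, $\#\{j\in\cR^{(1)}\colon R_j\le r\}\le r\mu<r$ for every $r\ge1$, which proves (i). For heterogeneous pruning, the count at level $r$ is, given the data, a sum of independent indicators with mean at most $r\mu$. By Chernoff's bound, it reaches $r$ with probability at most $e^{-r(1-\mu)^2/2}$. Hence, for each $\epsilon>0$,
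\[
\PP(|\cR_{\rm hete}|\ge\epsilon m)\le o(1)+me^{-c\epsilon mx^2}.
\]
If $m\ge n^{2+\delta}$, then $mx^2$ exceeds a positive power of $m$, which proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\gamma=\min\{q,1-q\}/2$ and $0<h\le\gamma/2$. Under $Q$, let $X$ be uniform on $[0,1]$. Let $f(x)=\PP(Y=0\mid X=x)$ take the values
\[
q-\gamma,\qquad q+\gamma-h/2,\qquad q+h,\qquad q+\gamma
\]
on the four successive quarters of $[0,1]$. Units in the first quarter are light and the others heavy, with $(1-q)(b-a)=a$. Take $V(x,y)=x+2y$. Then $\hV_{n+j}=X_{n+j}$ and $F(t)=\int_0^tf$ on $[0,1]$.

The function $D(t)=F(t)-qt$ is increasing on $[1/4,1]$, and
\[
D(3/8)\le-\gamma/8,\qquad D(t)=h(t-5/8)\ \text{ on }[1/2,3/4],\qquad D(7/8)\ge\gamma/8 .
\]
So the problem is regular, with $t^*=5q/8$. In this subsection, constants depend only on $q$.

\begin{lemma}\label{lem:excess}
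There are $c,C,\lambda>0$ such that, for all large $n$, all $m\ge n$, $8\lambda/\sqrt n\le h\le\gamma/2$ and $0\le\varepsilon\le1/\sqrt n$,
\[
\fdr(\cR_\bh^\varepsilon)\ge q+\frac{c}{nh}-C\Big(\varepsilon+\frac1n\Big).
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $u_0=0$. Let $\cE$ be the event that $\sup_{[0,1]}|\bar F-F|$ and $\max_k|u_{k-1}-k/m|$ are both at most $n^{-1/4}$. It is $\cF_j$-measurable. As in~\eqref{eq:dkw}, both quantities are $O_P(n^{-1/2})$ and $\PP(\cE^c)\le Ce^{-c\sqrt n}$, uniformly in $h$ and $m\geq n$. For $y\in\{0,a\}$, define the $\cF_j$-measurable counts
\[
k(y)=\max\{k\colon\bar F(u_{k-1})+y/\bar W+\varepsilon\le\tau_k\}.
\]

\emph{The contribution of unit $j$.} Let $R$ be the BH count when $p_j+\varepsilon$ is replaced by $0$. Then $j$ is selected if and only if $p_j+\varepsilon\le\tau_R$, and in that case $|\cR_\bh^\varepsilon|=R$. On $\cE$, the bounds on $D$ place $R$, $|\cR_\bh^\varepsilon|$, $k(0)$ and $k(a)$ in $[3m/8,7m/8]$. Every light unit $\ell$ has $G_b(X_{n+\ell})+\varepsilon\le q/3$. So all light units are selected, and giving them the offset $b$ does not change $R$:
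\[
R=\max\{k\colon G_b(u_{k-1})+\varepsilon\le\tau_k\}.
\]

Suppose $j$ is light and null. At $t=u_{R-1}>V_{n+j}$ we have $G_b(t)\le q$, so
\[
G_b(t)-\bar F(t)=(b-a)(1-G_b(t))/\bar W\ge a/\bar W .
\]
Hence $R\le k(a)$.

Suppose $j$ is heavy and $\bar F(V_{n+j})+\varepsilon\le\tau_{k(0)}$. Then $j$ is null, since $\bar F(1)>q$ on $\cE$. Also $p_j=\bar F(V_{n+j})$ and $\bar F(t)\le G_b(t)\le\bar F(t\vee V_{n+j})$ for all $t$. Hence $R=k(0)$ and $j$ is selected.

Combining the two cases, on $\cE$,
\[
\frac{\ind\{j\in\cR_\bh^\varepsilon,\ j\text{ null}\}}{|\cR_\bh^\varepsilon|}\ge\frac{\ind\{\bar F(V_{n+j})+\varepsilon\le\tau_{k(0)}\}}{k(0)}+\ind\{V_{n+j}\le\tfrac14\}\Big(\frac1{k(a)}-\frac1{k(0)}\Big).
\]
Given $\cF_j$, the score $V_{n+j}$ has c.d.f.\ $\bar F$, whose jumps are at most $b/\bar W\le C/n$. Also $\bar F(1/4)\ge q/10$ on $\cE$. Taking expectations and summing over $j$,
\begin{equation}\label{eq:exc}
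\fdr(\cR_\bh^\varepsilon)\ge q-C(\varepsilon+1/n)+\frac q{10m}\,\EE[(k(0)-k(a))\ind_\cE].
\end{equation}

\emph{The expected gap.} Let $\cH$ be generated by all covariates and by the responses of the heavy pooled points. Let $n_L$ be the number of light pooled points, and $S$ the number of nulls among them. Given $\cH$, $S$ is binomial with parameters $n_L$ and $q-\gamma$. Let $\bar F_H$ be the contribution of the heavy points to $\bar F$, and put
\[
d_k(s)=\bar F_H(u_{k-1})+as/\bar W+\varepsilon-\tau_k,\qquad\psi(s)=\max\{k\ge m/3\colon d_k(s)\le0\}.
\]
The function $\psi$ is $\cH$-measurable and nonincreasing. On $\cE$, $k(0)=\psi(S)$ and $k(a)=\psi(S+1)$.

Let $s_0=\lfloor n_L(q-\gamma)\rfloor$, so that $S-s_0=O_P(\sqrt n)$. Light points have $P$-probability at least $1/4$. We can therefore choose $\lambda\ge1$ so that the $\cH$-measurable event
\[
n_L\ge n/5,\qquad\max_{k\ge m/3}|d_k(s_0)-D(k/m)|\le\lambda/\sqrt n
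\]
has probability at least $1/2$. Work on this event, and let $s_\pm=s_0\pm\lceil4b\lambda\sqrt n/a\rceil$. Since $\bar W\le2bn$, moving from $s_0$ to $s_\pm$ shifts every $d_k$ by at least $2\lambda/\sqrt n$. As $\lambda/(h\sqrt n)\le1/8$, the form of $D$ gives
\[
\psi(s_-)\ge\frac{5m}8,\qquad\psi(s_+)\le m\Big(\frac58-\frac{\lambda}{h\sqrt n}\Big).
\]
By the de Moivre--Laplace local limit theorem, $\PP(S=s\mid\cH)\ge c/\sqrt n$ for $s_-\le s\le s_+$. Telescoping,
\[
\EE[\psi(S)-\psi(S+1)\mid\cH]\ge\frac c{\sqrt n}\{\psi(s_-)-\psi(s_+)\}\ge\frac{cm}{nh}.
\]
Restricting to $\cE$ lowers the unconditional expectation by at most $m\PP(\cE^c)$. Substituting in~\eqref{eq:exc} proves the lemma.
\end{proof}

\paragraph{Proof of (i).} Fix $h\le\gamma/2$ with $c/h\ge C+1$, and take $\varepsilon=0$. Lemma~\ref{lem:excess} gives $\fdr(\cR_\bh)\ge q+1/n$ for large $n$. On $\cE$ we have $|\cR_\bh|\ge3m/8$, and every set $\cR$ satisfies
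\[
\fdp(\cR_\bh)-\fdp(\cR)\le|\cR\,\triangle\,\cR_\bh|/|\cR_\bh|.
\]
So $\fdr(\cR)\le q$ implies $\EE|\cR\,\triangle\,\cR_\bh|\ge(3m/8)\{1/n-\PP(\cE^c)\}\ge m/(3n)$ for large $n$.

\paragraph{Proof of (ii).} Take $h=8\lambda/\sqrt n$ and $\varepsilon=c'/\sqrt n$. For small $c'>0$ and large $n$, Lemma~\ref{lem:excess} gives $\fdr(\cR_\bh^\varepsilon)\ge q+c'/\sqrt n$. Given the observed data and any external randomness, the expected FDP of a nonempty set is the average of $f(X_{n+j})$ over it. We show that enlarging $\cR_\bh^\varepsilon$ cannot lower this average, except on a negligible event.

The sum $\Sigma=\sum_j(f(X_{n+j})-q-h)\ind\{X_{n+j}\le1/2\}$ has mean $-5mh/8$. With $m=n^2$, Hoeffding's inequality gives $\PP(\Sigma>0)\le e^{-cn}$. Work on $\cE\cap\{\Sigma\le0\}$. There $\cR_\bh^\varepsilon$ contains all light units and is an initial segment in the order of the $X_{n+j}$.

If it contains a unit of the last quarter, then all units outside it have the largest possible value of $f$. Otherwise the sum of $f-q-h$ over it is at most $\Sigma\le0$, while all units outside it have $f\ge q+h$. In both cases every superset has an average of $f$ at least as large. Hence any $\cR\supseteq\cR_\bh^\varepsilon$ has $\fdr\ge q+c'/\sqrt n-Ce^{-c\sqrt n}>q$ for large $n$.\qed

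\end{document}
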